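\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{rema}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nrm}{\Vert\cdot\Vert}

\begin{document}

\title{On the density of sets avoiding distance $1$ for an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bachoc and Robins conjectured that, when the unit ball of a norm tiles $\R^n$, a measurable set avoiding distance $1$ has density at most $2^{-n}$. We prove that for every norm, tiling or not, this density is at most $e^{-\sqrt n/180}$. The bound improves to $e^{-cn}$ for the Vorono\"\i\ regions of all lattices of the first kind and of most lattices, and to $e^{-cn/\log n}$ for all zonotopes that tile space. It follows that the measurable chromatic number of every normed space is superpolynomial in the dimension, although the ordinary chromatic number of a typical one is at most $2n$.
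\end{abstract}

\maketitle

\section{Introduction}

Fix a norm $\nrm$ on $\R^n$. We say that a set \emph{avoids distance $1$} if no two of its points are at distance exactly $1$, and we write $m_1(\R^n,\nrm)$ for the least upper bound of the densities of the measurable sets with this property (see Subsection \ref{SubDensity}). The \emph{measurable chromatic number} $\chi_m(\R^n,\nrm)$ is the least number of such sets that cover $\R^n$, so that
\begin{equation}\label{EqChi}
\chi_m(\R^n,\nrm)\geq \frac{1}{m_1(\R^n,\nrm)}.
\end{equation}

For the Euclidean norm, the study of $m_1$ goes back to Larman and Rogers \cite{LR}. Frankl and Wilson \cite{FW} showed that it decays exponentially with the dimension. After an improvement in \cite{BPT}, Davies \cite{Davies} recently obtained the upper bound $(2+o(1))^{-n}$, while Hoffman's coloring \cite{Hoffman} leads to the lower bound $(3\sqrt3/2+o(1))^{-n}$. In the plane, Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{ACMVZ} confirmed Erd\H os' conjecture that $m_1<1/4$.

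For any norm, halving each ball in a packing of open unit balls produces a set avoiding distance $1$. A saturated packing gives $m_1\geq 4^{-n}$. If the unit ball is a \emph{parallelohedron}, that is, if it tiles space by translations, one gets $m_1\geq 2^{-n}$, and this is expected to be optimal.

\begin{conj}[Bachoc, Robins; see \cite{BBMP}]\label{ConjBR}
Every norm on $\R^n$ whose unit ball is a parallelohedron satisfies $m_1(\R^n,\nrm)=2^{-n}$.
\end{conj}

Bachoc, Bellitto, Moustrou and P\^echer \cite{BBMP} proved this in the plane and for the Vorono\"\i\ regions of the lattices $A_n$, and came within a factor $4/3$ of it for $D_n$. The bound $2^{-n}$ also follows from the Brunn--Minkowski inequality when the set is made of blocks of diameter less than $1$ at mutual distances greater than $1$ \cite{KMOR}.

The upper bounds for $m_1$ quoted above depend on the symmetries of the norm. Without symmetry, the best bound we know of is
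\[
m_1(\R^n,\nrm)\leq e^{-c\sqrt{\log n}},
\]
which comes from the equilateral sets of Swanepoel and Villa \cite{SV}. It decays more slowly than any power of $n$, and we know of nothing better for an arbitrary parallelohedron. There is also a serious obstacle. Alon, Buci\'c and Davies \cite{ABD}, building on \cite{ABS}, showed that the unit distance graph of a typical norm can be colored with $2n$ colors, if measurability is not required. So the usual method, which bounds $m_1$ by the independence ratio of a finite or discrete subgraph, can never give a general bound below $1/(2n)$.

Our main result goes far below this threshold, with no assumption on the norm.

\begin{theo}\label{TheoMain}
For every $n\geq1$ and every norm $\nrm$ on $\R^n$,
\[
m_1(\R^n,\nrm)\leq e^{-\sqrt n/180}.
\]
\end{theo}

The exponent becomes linear in $n$ in two different situations. First, $\sqrt n$ may be replaced by the $1$-summing constant of the space (Theorem \ref{TheoSumming}), which lies between $\sqrt n$ and $n$, and is large for bodies resembling a cube. Second, up to a constant factor, it may be replaced by the dimension of any nearly Euclidean section (Theorem \ref{TheoEuclid}). This establishes Conjecture \ref{ConjBR}, up to the base of the exponential, for large families of parallelohedra. Below, $\nrm_{\mathcal P}$ is the norm with unit ball $\mathcal P$.

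\begin{theo}\label{TheoPar}
There is an absolute constant $c>0$ such that, for $n\geq 2$ and for a parallelohedron $\mathcal P\subset\R^n$, the number $m_1(\R^n,\nrm_{\mathcal P})$ is at most
\begin{enumerate}
\item[(i)] $e^{-(n+1)/360}$, if $\mathcal P$ is the Vorono\"\i\ region of a lattice of Vorono\"\i's first kind;
\item[(ii)] $e^{-cn/\log n}$, if $\mathcal P$ is a zonotope;
\item[(iii)] $e^{-cn/D^2}$, if $\mathcal P$ is the Vorono\"\i\ region of a lattice whose covering radius is at most $D$ times its packing radius.
\end{enumerate}
\end{theo}

A random lattice satisfies (iii) with $D=3$, with probability tending to $1$. We do not obtain the exact value $2^{-n}$ of Conjecture \ref{ConjBR}, and we leave open whether a bound $e^{-cn}$ holds for all norms.

Here is an outline of the proofs. A measurable set avoiding distance $1$ can be replaced by an open one $U$, and an open set contains segments. We consider chains of parallel segments inside $U$, and we show, using only the convexity of the norm, that the gaps between consecutive segments of a long chain must add up to a fixed proportion of its length. By duality, each direction then carries a periodic Lipschitz function that increases at a fixed rate throughout $U$. This step is a variant of the \emph{width functions} of Alberti, Cs\"ornyei and Preiss \cite{ACP}. From these functions we assemble an injective map of a torus to itself whose Jacobian is very large on $U$, so that $U$ must be small. Such a use of the Jacobian is in the spirit of Gromov's proof of the isoperimetric inequality \cite[Appendix I]{MS}.

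For nearly Euclidean norms the argument is probabilistic. Two random points are driven into the set by F\"ollmer's drift \cite{Follmer}, a tool familiar from stochastic proofs of geometric inequalities \cite{Borell,Lehec}. We delete from each drift the component that would change the distance between the two points, and we show that they still reach the set with positive probability.

Section \ref{SecPrelim} collects the preliminaries. Theorem \ref{TheoMain} is proved in Section \ref{SecGeneral}, and Section \ref{SecEuclid} treats norms with a large Euclidean section. Section \ref{SecPar} contains the proof of Theorem \ref{TheoPar}. In Section \ref{SecChi} we compare the measurable and the ordinary chromatic numbers.

\section{Preliminaries}\label{SecPrelim}

\subsection{Density and periodic sets}\label{SubDensity}

The \emph{density} of a Lebesgue measurable set $A\subset\R^n$ is
\[
\delta(A)=\limsup_{R\to\infty}\frac{\Vol(A\cap[-R,R]^n)}{(2R)^n}.
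\]
A set or a function is \emph{$\ell$-periodic} if it is invariant under $\ell\Z^n$. The following reduction is standard (compare \cite{KMOR}).

\begin{lemm}\label{LemPeriodic}
Let $0<\delta_0<m_1(\R^n,\nrm)$. There exist $\ell,\tau>0$ and a closed $\ell$-periodic set $A$ with $\delta(A)>\delta_0$ such that
\begin{equation}\label{EqMargin}
\bigl|\,\Vert x-y\Vert-1\,\bigr|>\tau\quad\text{for all }x,y\in A.
\end{equation}
In particular, some open $\ell$-periodic set of density greater than $\delta_0$ avoids distance $1$.
\end{lemm}

\begin{proof}
Let $S$ avoid distance $1$, with $\delta(S)>\delta_0$, and choose $d$ so that the closed unit ball lies in $(-d,d)^n$. For a suitable large $R$, the set $S\cap[-R,R]^n$ contains a compact set $C$ with $\Vol(C)>\delta_0(2R+d)^n$. Put $\ell=2R+d$ and $A=C+\ell\Z^n$. Points in different translates of $C$ are at distance greater than $1$. Hence the closed set $A-A=(C-C)+\ell\Z^n$ is disjoint from the compact unit sphere, which gives \eqref{EqMargin}. For the last assertion, take the open $\tau/2$-neighborhood of $A$.
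\end{proof}

\subsection{The $1$-summing constant and Euclidean sections}

The \emph{$1$-summing constant} of the normed space is
\[
\pi_1(\R^n,\nrm)=\sup\Bigl\{\sum_{j=1}^m\Vert x_j\Vert \;:\; m\geq 1,\ \Bigl\Vert\sum_{j=1}^m\pm x_j\Bigr\Vert\leq1\text{ for all choices of signs}\Bigr\}.
\]
The next estimate is classical (see \cite{TJ}). We recall its proof.

\begin{lemm}\label{LemJohn}
Every norm satisfies $\pi_1(\R^n,\nrm)\geq\sqrt n$.
\end{lemm}

\begin{proof}
By John's theorem \cite{John}, there are a Euclidean norm $|\cdot|\geq\nrm$, vectors $\theta_1,\dots,\theta_m$ with $|\theta_j|=\Vert\theta_j\Vert=1$, and weights $c_j>0$ such that $\sum_jc_j=n$ and $\sum_jc_j\langle\theta_j,y\rangle^2=|y|^2$ for all $y$. Let $x_j=c_j\theta_j/\sqrt n$. The Cauchy--Schwarz inequality gives $\sum_j|\langle x_j,y\rangle|\leq|y|$, so $\Vert\sum_j\pm x_j\Vert\leq|\sum_j\pm x_j|\leq1$. Finally $\sum_j\Vert x_j\Vert=\sqrt n$.
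\end{proof}

A subspace $F$ is \emph{$D$-Euclidean} if it carries a Euclidean norm $|\cdot|$ such that $|x|\leq\Vert x\Vert\leq D|x|$ on $F$. We shall use Milman's form of Dvoretzky's theorem \cite{FLM,MS}: for every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that each $D$-Euclidean space of dimension $k$ contains a $(1+\varepsilon)$-Euclidean subspace of dimension at least $\lfloor c(\varepsilon)k/D^2\rfloor$.

\section{Arbitrary norms}\label{SecGeneral}

The goal of this section is the following result. Together with Lemma \ref{LemJohn}, it gives Theorem \ref{TheoMain}.

\begin{theo}\label{TheoSumming}
For every norm on $\R^n$,
\[
m_1(\R^n,\nrm)\leq\exp\Bigl(-\frac{\pi_1(\R^n,\nrm)}{180}\Bigr).
\]
\end{theo}

\subsection{Chains of parallel segments}

Let $\Vert\theta\Vert=1$. A \emph{$\theta$-chain} in a set $U$ is a finite nonempty sequence $\Gamma$ of closed segments
\[
[p_1,q_1],\ \dots,\ [p_N,q_N]\subset U,\qquad q_j=p_j+l_j\theta,\quad l_j>0.
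\]
We put $g_j=\Vert p_{j+1}-q_j\Vert$ for $j<N$. The \emph{length}, the \emph{total gap} and the \emph{endpoint} of $\Gamma$ are
\[
l(\Gamma)=\sum_{j\leq N}l_j,\qquad g(\Gamma)=\sum_{j<N}g_j,\qquad q(\Gamma)=q_N.
\]

If $U$ avoids distance $1$, a unit sphere centered on the chain can cross the chain only through a gap. The key point is that each gap can serve only a small set of centers.

\begin{lemm}\label{LemChain}
If $U$ avoids distance $1$, then every $\theta$-chain $\Gamma$ in $U$ satisfies
\[
g(\Gamma)\geq\frac{l(\Gamma)}9-\frac15.
\]
\end{lemm}

\begin{proof}
By subdividing segments, we can cut out of $\Gamma$ a number $\lfloor5l(\Gamma)/9\rfloor$ of consecutive chains of length $9/5$. It is therefore enough to show that $l(\Gamma)=9/5$ implies $g(\Gamma)\geq1/5$. Suppose on the contrary that $l(\Gamma)=9/5$ and $g=g(\Gamma)<1/5$.

Let $t_0=0$ and $t_j=l_1+\dots+l_j$. For $0\leq s\leq3/5$ define
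\[
x(s)=p_j+(s-t_{j-1})\theta\quad\text{if }t_{j-1}\leq s<t_j,
\qquad\quad
f(s)=\frac23\,s-\sum_{i\geq1,\ t_i\leq s}g_i.
\]

Fix $s$, and follow the chain from $x(s)$ to $q_N$. The distance to $x(s)$ starts at $0$, ends at a value at least $9/5-s-g>1$, varies continuously along each segment, and never equals $1$. So there is an index $j<N$ with $t_j>s$ and $\Vert q_j-x(s)\Vert<1<\Vert p_{j+1}-x(s)\Vert$. Thus $[0,3/5]$ is covered by the sets
\[
S_j=\bigl\{s\in[0,3/5] : s<t_j,\ \ 1-g_j<\Vert q_j-x(s)\Vert<1\bigr\},\qquad j<N.
\]

We claim that
\begin{equation}\label{EqGap}
f(s')-f(s)\leq g_j\qquad\text{whenever } s,s'\in S_j\text{ and }s<s'.
\end{equation}
Write $q_j-x(s')=r\theta+v$, where $r=t_j-s'>0$ and $v$ is the sum of the vectors $p_{i+1}-q_i$ with $s'<t_i<t_j$. Then $\Vert v\Vert\leq g-g_j$, and consequently
\[
\Vert r\theta+v\Vert-\Vert v\Vert>1-g>\frac45,
\qquad
r\leq\Vert r\theta+v\Vert+\Vert v\Vert<\frac65.
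\]
The convex function $t\mapsto\Vert t\theta+v\Vert$ thus has average slope at least $2/3$ on $[0,r]$, and hence slope at least $2/3$ on $[r,\infty)$. It follows that
\[
\begin{aligned}
\Vert q_j-x(s)\Vert&\geq\Vert(r+s'-s)\theta+v\Vert-\sum_{s<t_i\leq s'}g_i\\
&\geq\Vert q_j-x(s')\Vert+f(s')-f(s).
\end{aligned}
\]
Both $\Vert q_j-x(s)\Vert$ and $\Vert q_j-x(s')\Vert$ lie in $(1-g_j,1)$, so \eqref{EqGap} holds.

The function $f$ is piecewise linear and right-continuous, all its jumps are downward, $f(0)=0$, and $f(3/5)\geq2/5-g$. So for each $y\in[0,2/5-g]$ there is a least $s=s(y)$ with $f(s)\geq y$. It satisfies $f(s(y))=y$, and it increases strictly with $y$. By \eqref{EqGap}, the set $\{y: s(y)\in S_j\}$ has diameter at most $g_j$. These sets cover $[0,2/5-g]$. Therefore $2/5-g\leq\sum_jg_j=g$, contrary to $g<1/5$.
\end{proof}

\subsection{A map that expands the set}

We now turn Lemma \ref{LemChain} into a statement about functions.

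\begin{lemm}\label{LemWidth}
Let $U$ be a nonempty open $\ell$-periodic set avoiding distance $1$, and let $\Vert\theta\Vert=1$. There is an $\ell$-periodic function $u:\R^n\to\R$ such that $|u(x)-u(y)|\leq\Vert x-y\Vert$ for all $x,y$, and
\[
u(x+t\theta)\geq u(x)+\frac t9\qquad\text{whenever }t>0\text{ and }[x,x+t\theta]\subset U.
\]
\end{lemm}

\begin{proof}
Let
\[
u(x)=\sup_\Gamma\Bigl(\frac{l(\Gamma)}9-g(\Gamma)-\Vert x-q(\Gamma)\Vert\Bigr),
\]
where $\Gamma$ runs over the $\theta$-chains in $U$. Such chains exist because $U$ is open, and $u\leq1/5$ by Lemma \ref{LemChain}. So $u$ is finite, periodic, and $1$-Lipschitz as a supremum of $1$-Lipschitz functions. If $[x,x+t\theta]\subset U$, we may append this segment to any chain $\Gamma$. The new chain has length $l(\Gamma)+t$, total gap $g(\Gamma)+\Vert x-q(\Gamma)\Vert$ and endpoint $x+t\theta$. Taking the supremum over $\Gamma$ gives the last inequality.
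\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoSumming}]
Let $x_1,\dots,x_m$ be nonzero vectors with $\Vert\sum_j\pm x_j\Vert\leq1$ for all signs, and let $\sigma=\sum_j\Vert x_j\Vert$. By Lemma \ref{LemPeriodic}, it suffices to prove that $\delta(U)\leq e^{-\sigma/180}$ for every nonempty open $\ell$-periodic set $U$ avoiding distance $1$.

Let $u_j$ be the function given by Lemma \ref{LemWidth} for the direction $x_j/\Vert x_j\Vert$, and set
\[
\psi(x)=\sum_{j=1}^mu_j(x)\,x_j,\qquad\Phi(x)=x+\frac1{10}\psi(x).
\]
By convexity, $\Vert\sum_ja_jx_j\Vert\leq\max_j|a_j|$ for all real $a_j$. So $\psi$ is $1$-Lipschitz, and $\Phi$ is Lipschitz and injective. Moreover $\Phi$ commutes with the translations of $\ell\Z^n$. If $U_0=U\cap[0,\ell)^n$, the translates of $\Phi(U_0)$ by $\ell\Z^n$ are therefore pairwise disjoint, and the area formula gives
\begin{equation}\label{EqArea}
\int_{U_0}|\det D\Phi|=\Vol(\Phi(U_0))\leq\ell^n.
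\end{equation}

By Rademacher's theorem, all the $u_j$ are differentiable at almost every point of $U$. Fix such a point, and let $\varphi_j$ and $M$ be the differentials of $u_j$ and $\psi$ there, so that $My=\sum_j\varphi_j(y)x_j$. The linear forms $\varphi_j$ and the operator $M$ have norm at most $1$, and $\varphi_j(x_j)\geq\Vert x_j\Vert/9$. Hence
\[
\tr M=\sum_j\varphi_j(x_j)\geq\frac\sigma9,
\qquad
|\tr M^p|=\Bigl|\sum_j\varphi_j(M^{p-1}x_j)\Bigr|\leq\sigma\quad(p\geq2).
\]
It follows that
\[
\log\det\Bigl(I+\frac M{10}\Bigr)=\sum_{p\geq1}\frac{(-1)^{p-1}\tr M^p}{p\,10^p}
\geq\frac\sigma{90}-\frac\sigma2\sum_{p\geq2}10^{-p}=\frac\sigma{180}.
\]
Inserting this in \eqref{EqArea}, we obtain $\delta(U)=\Vol(U_0)/\ell^n\leq e^{-\sigma/180}$.
\end{proof}

\begin{rema}
The $1$-summing constant equals $n$ for the cube, where $m_1=2^{-n}$. In that case Theorem \ref{TheoSumming} is sharp up to the constant $180$. For the Euclidean ball the $1$-summing constant is only of order $\sqrt n$, which is the reason for the next section.
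\end{rema}

\section{Norms with a large Euclidean section}\label{SecEuclid}

In this section we establish:

\begin{theo}\label{TheoEuclid}
There is an absolute constant $c>0$ such that, if $(\R^n,\nrm)$ has a $D$-Euclidean subspace of dimension $k$, then
\[
m_1(\R^n,\nrm)\leq e^{-ck/D^2}.
\]
\end{theo}

For instance, $m_1$ is exponentially small for all $n$-dimensional subspaces of $L_p$, $1\leq p\leq2$, since they have $2$-Euclidean subspaces of proportional dimension \cite{FLM}. The theorem does not follow from the Euclidean case by approximation, because a set avoiding distance $1$ need not avoid it for a nearby norm. The main work is in the following special case.

\begin{prop}\label{PropEuclid}
Let $\varepsilon=2^{-11}$. There are absolute constants $c_0>0$ and $k_0$ such that, if $(\R^n,\nrm)$ has a $(1+\varepsilon)$-Euclidean subspace $F$ of dimension $k\geq k_0$, then $m_1(\R^n,\nrm)\leq e^{-c_0k}$.
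\end{prop}

We argue by contradiction, taking $c_0$ sufficiently small and $k_0$ sufficiently large. By Lemma \ref{LemPeriodic}, we have a closed $\ell$-periodic set $A$ of density $\delta\geq e^{-c_0k}$ that satisfies \eqref{EqMargin}, and we may assume $\tau\leq\varepsilon$. We scale the Euclidean norm of $F$ so that
\[
|x|\leq\sqrt k\,\Vert x\Vert\leq(1+\varepsilon)|x|\qquad(x\in F),
\]
and we put $q=2^{-15}k$. All gradients below are taken along $F$.

\subsection{The starting points}

Let $G$ be a standard Gaussian vector in $F$. For $0\leq t<1$ and $x\in\R^n$ define
\[
p(t,x)=\P\bigl(x+\sqrt{1-t}\,G\in A\bigr),\qquad L=\log p,\qquad b=\nabla L.
\]
On each coset of $F$, the function $p$ either vanishes identically, in which case we set $b=0$, or is a smooth positive solution of the backward heat equation, in which case
\begin{equation}\label{EqHeat}
\partial_tL+\tfrac12\Delta L=-\tfrac12|b|^2.
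\end{equation}
For $h\in F$, we have $p(0,x)=\E\bigl[\mathbf 1_A(x+h+G)e^{-\langle h,G\rangle-|h|^2/2}\bigr]$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{EqShift}
p(0,x+h)\geq e^{-|h|^2}p(0,x)^2.
\end{equation}

Let $X_0$ be uniform in $[0,\ell)^n$ and independent of $G$, and let
\[
\theta=\frac G{|G|},\qquad z=\frac G{\Vert G\Vert},\qquad Y_0=X_0-z.
\]
Then $\sqrt k/(1+\varepsilon)\leq|z|\leq\sqrt k$. Modulo $\ell\Z^n$, each of the points $X_0$ and $Y_0$, taken separately, is uniform and independent of $G$.

\begin{lemm}\label{LemStart}
The event $\Omega_0=\{L(0,X_0)+L(0,Y_0)\geq-q/16\}$ has probability at least $\delta^2/4$.
\end{lemm}

\begin{proof}
The periodic function $p(0,\cdot)$ has mean $\delta$, and the characteristic function of $G$ is nonnegative. By Parseval's identity, $\E[p(0,X_0)p(0,X_0-G)]\geq\delta^2$. This product is at most $1$, so it is at least $\delta^2/2$ with probability at least $\delta^2/2$.

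Next, $|G-z|\leq\bigl||G|-\sqrt k\bigr|+\varepsilon\sqrt k$. By the concentration of $|G|$, we have $|G-z|\leq2\varepsilon\sqrt k$ outside an event of probability exponentially small in $k$, and this probability is at most $\delta^2/4$ by the choice of $c_0$ and $k_0$. When both estimates hold, \eqref{EqShift} gives
\[
p(0,X_0)\,p(0,Y_0)\geq\frac{\delta^4}4\,e^{-4\varepsilon^2k}=\frac{\delta^4}4\,e^{-q/32}\geq e^{-q/16}.\qedhere
\]
\end{proof}

We also need a smooth substitute for the unit sphere. Let $N:F\to\R$ be the convolution of $\nrm$ with a smooth probability density on $F$ supported in $\{\Vert x\Vert\leq\tau/2\}$. Then $N$ is smooth and convex, it differs from $\nrm$ by at most $\tau/2$, and $|\nabla N|\leq(1+\varepsilon)/\sqrt k$. Consider the compact level set
\[
\Sigma=\{w\in F: N(w)=N(z)\}.
\]
Its points satisfy $\bigl|\Vert w\Vert-1\bigr|\leq\tau$, so by \eqref{EqMargin}
\begin{equation}\label{EqSigma}
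(A-A)\cap\Sigma=\emptyset.
\end{equation}

\begin{lemm}\label{LemNormal}
The unit normal $\nu=\nabla N/|\nabla N|$ is well defined on $\Sigma$. If $w\in\Sigma$ and $|w-z|\leq\sqrt{2q}$, then
\[
\langle v,\nu(w)\rangle^2\leq2\langle v,\theta\rangle^2+\tfrac18|v|^2\qquad\text{for all }v\in F.
\]
\end{lemm}

\begin{proof}
For $w\in\Sigma$, convexity gives $\langle\nabla N(w),w\rangle\geq N(w)-N(0)\geq1-\varepsilon$. If moreover $|w-z|\leq\sqrt{2q}=2^{-7}\sqrt k$, then $\langle\nabla N(w),z\rangle\geq1-\varepsilon-(1+\varepsilon)2^{-7}$. Since $|\nabla N(w)|\,|z|\leq1+\varepsilon$, we get
\[
\langle\nu(w),\theta\rangle\geq1-2\varepsilon-2^{-7}\geq0.99.
\]
Thus $|\nu(w)-\theta|^2\leq1/50$, and $\langle v,\nu(w)\rangle^2\leq2\langle v,\theta\rangle^2+|v|^2/25$.
\end{proof}

\subsection{Moving two points at a fixed distance}

Let $(B_t)_{0\leq t\leq1}$ be a standard Brownian motion in $F$, independent of $(X_0,G)$. On $\Omega_0$ we solve
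\[
dX_t=dB_t+\Pi_t\,b(t,X_t)\,dt,\qquad dY_t=dB_t+\Pi_t\,b(t,Y_t)\,dt,
\]
where $\Pi_t$ is the orthogonal projection of $F$ onto $\nu(X_t-Y_t)^\perp$. We do so up to the first time $T$ at which
\[
Q_t=\int_0^t\bigl(|b(s,X_s)|^2+|b(s,Y_s)|^2\bigr)\,ds
\]
reaches $q$, with $T=1$ if this does not happen before time $1$.

The Brownian terms cancel in $X_t-Y_t$, whose velocity is orthogonal to $\nabla N$. So $X_t-Y_t$ stays on $\Sigma$. The coefficients are smooth there for $t<1$, and each drift contributes a displacement of total length at most $\sqrt q$. Hence the solution exists on $[0,T)$, extends continuously to $T$, and satisfies
\begin{equation}\label{EqStay}
X_t-Y_t\in\Sigma,\qquad|X_t-Y_t-z|\leq\sqrt{2q}\qquad(0\leq t\leq T).
\end{equation}
Outside $\Omega_0$ we put $T=0$. After time $T$, both points follow $B$ with no drift.

The next lemma says that the drifts are rarely aligned with $\theta$. Let
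\[
I_X=\int_0^T\langle b(t,X_t),\theta\rangle^2dt,\qquad I_Y=\int_0^T\langle b(t,Y_t),\theta\rangle^2dt.
\]

\begin{lemm}\label{LemAligned}
Each of the events $\{I_X>q/32\}$ and $\{I_Y>q/32\}$ has probability at most $2e^{-k/512}$.
\end{lemm}

\begin{proof}
The drift $\beta_t$ of $X$ satisfies $\int_0^1|\beta_t|^2dt\leq q$. Define a probability measure $\P'$ by
\[
\frac{d\P'}{d\P}=\exp\Bigl(-\int_0^1\langle\beta_t,dB_t\rangle-\frac12\int_0^1|\beta_t|^2dt\Bigr).
\]
Then $\E'[(d\P/d\P')^2]=\E[d\P/d\P']\leq e^q$, so every event $E$ satisfies
\begin{equation}\label{EqGirsanov}
\P(E)\leq e^{q/2}\,\P'(E)^{1/2}.
\end{equation}
By Girsanov's theorem, under $\P'$ the process $X_t-X_0$ is a Brownian motion independent of $(X_0,G)$, and the law of $(X_0,G)$ is unchanged. So under $\P'$ the path of $X$ modulo $\ell\Z^n$ is independent of $\theta$.

Let $T'$ be the first time at which $\int_0^t|b(s,X_s)|^2ds$ reaches $q$, or $1$ if there is none. Then $T'\geq T$. The positive semidefinite operator
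\[
H=\frac1q\int_0^{T'}b(t,X_t)\otimes b(t,X_t)\,dt
\]
has trace at most $1$, and $I_X\leq q\langle H\theta,\theta\rangle$. Moreover $H$ depends only on the path of $X$ modulo $\ell\Z^n$. Diagonalizing $H$ and applying Jensen's inequality twice, we obtain, for a fixed unit vector $e\in F$,
\[
\E'\exp\Bigl(\frac k4\langle H\theta,\theta\rangle\Bigr)
\leq\E\exp\Bigl(\frac k4\langle e,\theta\rangle^2\Bigr)
\leq\E\exp\Bigl(\frac14\langle e,G\rangle^2\Bigr)=\sqrt2.
\]
The second step uses that $|G|$ is independent of $\theta$ and $\E|G|^2=k$. Hence $\P'(I_X>q/32)\leq\sqrt2\,e^{-k/128}$, and \eqref{EqGirsanov} gives the claim for $X$. The same proof applies to $Y$, because $Y_0$ modulo $\ell\Z^n$ is independent of $\theta$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Proposition \ref{PropEuclid}]
The martingale
\[
M_t=\int_0^{\min(t,T)}\langle b(s,X_s)+b(s,Y_s),dB_s\rangle
\]
has quadratic variation at most $2q$. By Doob's inequality, conditionally on $(X_0,G)$, the probability that $\sup_t|M_t|>q/16$ is at most $512/q\leq1/2$. By Lemmas \ref{LemStart} and \ref{LemAligned}, the event
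\[
\Omega_0\cap\bigl\{\sup\nolimits_t|M_t|\leq q/16\bigr\}\cap\{I_X\leq q/32\}\cap\{I_Y\leq q/32\}
\]
has probability at least $\delta^2/8-4e^{-k/512}>0$. We work on this event.

By It\^o's formula and \eqref{EqHeat}, the drift of $L(t,X_t)$ for $t<T$ is
\[
\langle b,\Pi_tb\rangle-\tfrac12|b|^2=\tfrac12|b|^2-\langle b,\nu(X_t-Y_t)\rangle^2\geq\tfrac38|b|^2-2\langle b,\theta\rangle^2,
\]
where $b=b(t,X_t)$, and the inequality comes from Lemma \ref{LemNormal} and \eqref{EqStay}. The same holds for $Y$. Since $L\leq0$, we find for $t<T$ that
\[
\begin{aligned}
0\geq L(t,X_t)+L(t,Y_t)&\geq-\frac q{16}+\frac38Q_t-2(I_X+I_Y)+M_t\\
&\geq\frac38Q_t-\frac q4.
\end{aligned}
\]
Thus $Q_t\leq2q/3$ for all $t<T$, which forces $T=1$. The same inequality shows that $p(t,X_t)$ and $p(t,Y_t)$ stay above $e^{-q/4}$ as $t\to1$. As $A$ is closed, $p(t,X_t)$ would tend to $0$ if $X_1\notin A$. So $X_1\in A$, and likewise $Y_1\in A$. But $X_1-Y_1\in\Sigma$ by \eqref{EqStay}, which contradicts \eqref{EqSigma}.
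\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoEuclid}]
By Dvoretzky's theorem there is a $(1+\varepsilon)$-Euclidean subspace of dimension at least $\lfloor c(\varepsilon)k/D^2\rfloor$. If this number is at least $k_0$, we apply Proposition \ref{PropEuclid}. Otherwise $k/D^2$ is bounded by an absolute constant, and the bound $m_1\leq e^{-1/180}$ from Theorem \ref{TheoMain} suffices.
\end{proof}

\section{The norms associated with zonotopes and Vorono\"\i\ regions}\label{SecPar}

We turn to Theorem \ref{TheoPar}. Let $\mathcal P=\sum_{j=1}^m[-x_j,x_j]$ be an $n$-dimensional zonotope. All the sums $\sum_j\pm x_j$ belong to $\mathcal P$, so the generators can be used to estimate the $1$-summing constant. The \emph{support} of a linear form $\varphi$ is the set $\{j:\varphi(x_j)\neq0\}$.

\begin{lemm}\label{LemZono}
Suppose that there are $r$ nonzero linear forms such that each index $j$ belongs to the supports of at most $s$ of them. Then
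\[
m_1(\R^n,\nrm_{\mathcal P})\leq e^{-r/(180s)}.
\]
\end{lemm}

\begin{proof}
Let $\varphi\neq0$ have support $J$. Its dual norm satisfies
\[
\Vert\varphi\Vert_*=\sum_{j\in J}|\varphi(x_j)|\leq\Vert\varphi\Vert_*\sum_{j\in J}\Vert x_j\Vert_{\mathcal P},
\]
so $\sum_{j\in J}\Vert x_j\Vert_{\mathcal P}\geq1$. Summing over the $r$ forms gives $\pi_1(\R^n,\nrm_{\mathcal P})\geq\sum_j\Vert x_j\Vert_{\mathcal P}\geq r/s$, and Theorem \ref{TheoSumming} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoPar}]
(i) A lattice is of the first kind if it is generated by vectors $v_0,\dots,v_n$ with sum $0$ such that $w_{ij}=-\langle v_i,v_j\rangle\geq0$ for $i\neq j$. The coordinates $y_i=\langle x,v_i\rangle$ identify $\R^n$ with the hyperplane $\sum_iy_i=0$ of $\R^{n+1}$. The Vorono\"\i\ region is then given by the inequalities
\[
\sum_{i\in I}y_i\leq\frac12\sum_{i\in I,\ j\notin I}w_{ij}\qquad(I\subset\{0,\dots,n\}),
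\]
see \cite{CS}. This is the zonotope with generators $\frac12w_{ij}(e_i-e_j)$, $i<j$. Each generator lies in the supports of at most two of the $n+1$ forms $y_i$, and we apply Lemma \ref{LemZono}.

(ii) We merge parallel generators. As $\mathcal P$ tiles space, the matroid $\mathcal M$ of its generators is regular \cite{McMullen}. It is simple and has rank $n$, so $2\leq m\leq n(n+1)/2$ by Heller's theorem \cite{Heller}.

Knauer \cite[Theorems 1.4--1.6]{Knauer} proved that the cycle space over $\mathbb F_2$ of a regular matroid on $m\geq2$ elements has a basis such that each element lies in at most $C\log m$ of its members, where $C$ is an absolute constant. We apply this to the dual of $\mathcal M$, which is regular and has a cycle space of dimension $n$. Each of the $n$ members of the basis contains a cocircuit of $\mathcal M$, and a cocircuit is the support of a nonzero linear form. So Lemma \ref{LemZono} applies with $r=n$ and $s=C\log m\leq2C\log n$.

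(iii) The Vorono\"\i\ region contains the Euclidean ball whose radius is the packing radius, and lies in the ball whose radius is the covering radius. So the whole space is $D$-Euclidean, and Theorem \ref{TheoEuclid} applies with $k=n$.
\end{proof}

\begin{rema}
Let $r_n$ be the radius of the Euclidean ball of volume $1$, and choose a lattice of covolume $1$ according to the Haar measure. With probability tending to $1$, its packing radius is at least $(1/2-o(1))r_n$ by Siegel's mean value theorem \cite{Siegel}, and its covering radius is at most $(1+o(1))r_n$ by \cite{ORW}. So (iii) holds with $D=3$ for most lattices.
\end{rema}

\section{The chromatic numbers of $(\R^n,\nrm)$}\label{SecChi}

We end with the consequences for colorings. Theorem \ref{TheoMain} and \eqref{EqChi} give:

\begin{coro}\label{CoroMeasurable}
Every norm on $\R^n$ satisfies $\chi_m(\R^n,\nrm)\geq e^{\sqrt n/180}$.
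\end{coro}

Let $\chi(\R^n,\nrm)$ be the chromatic number of the unit distance graph, with arbitrary color classes. For the Euclidean norm and $n\geq4$, Davies \cite{Davies} proved that $\chi=\chi_m$, and that $m_1$ is the infimum of the independence ratios of the finite unit distance graphs. Both statements fail for most norms in high dimension.

A property holds for a \emph{typical} norm if the norms that violate it form a meagre set for the Hausdorff distance between unit balls. By \cite[Theorem 1]{ABD}, a typical norm satisfies $\chi(\R^n,\nrm)\leq2n$. Since $e^{\sqrt n/180}>2n$ for $n\geq10^7$, we obtain:

\begin{coro}
For $n\geq10^7$, a typical norm on $\R^n$ satisfies
\[
\chi(\R^n,\nrm)\leq2n<e^{\sqrt n/180}\leq\chi_m(\R^n,\nrm).
\]
Moreover, all its finite unit distance graphs have independence ratio at least $1/(2n)$, whereas $m_1(\R^n,\nrm)<1/(2n)$.
\end{coro}

\begin{rema}
The gap can be exponential. The $2$-Euclidean norms form a neighborhood of the Euclidean norm, and by Theorem \ref{TheoEuclid} a typical norm in this neighborhood satisfies $\chi\leq2n$ and $\chi_m\geq e^{cn/4}$.
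\end{rema}

\end{document}
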